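\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\No}{\mathcal{N}_{\mathrm{o}}}
\newcommand{\Noc}{\mathcal{N}_{\mathrm{o,c}}}
\newcommand{\Nocc}{\mathcal{N}_{\mathrm{o},\bar{\mathrm{c}}}}
\newcommand{\dLS}{d_{\mathrm{LS}}}
\newcommand{\dBV}{d_{\mathrm{BV}}}
\newcommand{\dS}{d_{\mathrm{S}}}
\newcommand{\db}{\bar d}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Spr}{Spr}
\DeclareMathOperator{\Ad}{Ad}
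\DeclareMathOperator{\ad}{ad}

\title[Achar's duality map]{Achar's duality map: Springer representations,
closure relations, and induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar constructed an order-reversing duality map $\db$ on pairs
$(\orb,C)$, where $\orb$ is a nilpotent orbit and $C$ is a conjugacy
class in Lusztig's canonical quotient.  We strengthen his theorem in three
ways, in all types.  We give a uniform formula for $\db$ in terms of Springer
representations.  We prove that $\db$ also reverses the closure order on
nilpotent orbits over $\C((t))$, and deduce a conjecture of Okada for $p$-adic
groups with $p$ large.  Finally, we show that $\db$ is compatible with
induction, and that this property can replace two of Achar's four axioms.
\end{abstract}

\maketitle

\section{Introduction}

Fix a simple complex algebraic group $G$ with Lie algebra $\g$, nilpotent cone
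$\N$ and Weyl group $W$.  Let $G^\vee$ be a group with the dual root system.
We take both groups to be adjoint.  Lusztig and Spaltenstein found an
order-reversing map $\dLS$ on the poset $\No$ of nilpotent orbits, and
Spaltenstein \cite{Sp} characterized it using its order properties and its
behaviour under induction.  Barbasch and Vogan \cite{BV} gave a
representation-theoretic construction of its variant
$\dBV:\No\to\No^\vee$.

Let $\Noc$ consist of the orbits $\orb$ together with a conjugacy class in the
component group $A(\orb)$.  Define $\Nocc$ in the same way from Lusztig's
quotient $\bar A(\orb)$, and write $\pr$ for the projection of either set to
$\No$.  Sommers \cite{So2} extended $\dBV$ to a surjection
$\dS:\Nocc\to\No^\vee$.  Achar \cite{Ac} ordered $\Nocc$ by the rule
\[
x\le x' \iff \pr x\le\pr x' \ \text{ and }\ \dS x\ge\dS x'.
\]
His main theorem is that exactly one pair of maps
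$\db:\Nocc\rightleftarrows\Nocc^\vee$ has the following properties:
\begin{enumerate}
\item $x\le x'$ implies $\db x\ge\db x'$;
\item $\db^2x\ge x$;
\item $\pr\db x=\dS x$;
\item subject to (1)--(3), the image of $\db$ is as large as possible.
\end{enumerate}
The map is given by an algorithm in the classical groups and by tables in the
exceptional groups.  Achar asked in \cite[\S7]{Ac} for a
representation-theoretic construction of $\db$, for a geometric meaning of the
order, and for a compatibility with induction.

The map has since become important for $p$-adic groups.  Okada \cite{Ok}
identified $\Noc$ with the set of nilpotent orbits over a maximal unramified
extension.  He conjectured that $\dS$ reverses their closure order, and proved
this for the closure relations that come from a single parahoric quotient.
Ciubotaru, Mason-Brown and Okada \cite{CMO} realized the values
$\db(\orb^\vee,1)$ as wavefront sets.  In another direction, Mason-Brown,
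Matvieievskyi and Yu \cite{MMY} constructed a map from the image of $\db$ to
covers of nilpotent orbits.  It takes saturation to birational induction, and
they relate it to $\db$.  This is the closest precedent for
Theorem~\ref{thm:ind} below.

Our first result describes every value of $\db$.  An element of $\Noc$ can be
written $[e,s]$, where $e\in\N$, and $s\in G$ has finite order and fixes $e$.
Put $M=Z_G(s)^\circ$.  Let $H^M(e)$ be the total cohomology of the Springer
fibre of $e$ for $M$, with $W_M$ acting trivially in degree $0$, and put
$H(e,s)=\Ind_{W_M}^W H^M(e)$.

\begin{mainthm}\label{thm:adj}
Let $x\in\Nocc$ and $y\in\Nocc^\vee$ be represented by $(e,s)$ and
$(e^\vee,s^\vee)$.  The following are equivalent:
\begin{enumerate}
\item[(a)] $x\le\db y$;
\item[(b)] $\pr x\le\dS y$ and $\pr y\le\dS x$;
\item[(c)] the sign representation of $W$ occurs both in
$H(e,1)\otimes H(e^\vee,s^\vee)$ and in $H(e,s)\otimes H(e^\vee,1)$.
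\end{enumerate}
Thus $\db y$ is the greatest $x$ satisfying \textup{(c)}.  Every pair of maps
$\delta$ satisfying \textup{(2)} and \textup{(3)} has $\delta y\le\db y$ for
all $y$.
\end{mainthm}

In type $A$, the equivalence of (a) and (c) is the Gale--Ryser theorem.

Next, let $K=\C((t))$.  The $G(K)$-orbits in $\N(K)$ are parametrized by
$\Noc$, so each has a label in $\Nocc$.

\begin{mainthm}\label{thm:closed}
For each $x\in\Nocc$, the union of the $G(K)$-orbits with label at most $x$ is
closed in the $t$-adic topology.  It is the image of $Y(K)$ under a proper
$G$-equivariant morphism $Y\to\N$.  Consequently $\db$ and $\dS$ reverse the
closure order on $G(K)$-orbits.
\end{mainthm}

Okada's conjecture follows for all residue characteristics beyond a bound
depending only on the root datum (Corollary~\ref{cor:okada}).

Finally, let $P$ be a parabolic subgroup with Levi factor $L$.  For
$x\in\Nocc(L)$, consider the $(e,s)\in\fp\times P$ whose image
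$(\bar e,\bar s)\in\fl\times L$ represents an element $\le x$.  Let $\Ind x$
be the greatest element of $\Nocc$ that they represent, if there is one.  Let
$\Sat:\Nocc(L^\vee)\to\Nocc^\vee$ be induced by the inclusion of the dual Levi
subgroup.

\begin{mainthm}\label{thm:ind}
For every $y\in\Nocc(L^\vee)$, the element $\Ind\db y$ exists, and
\[
\db(\Sat y)=\Ind\db y .
\]
The maps $\db$, for $G$ and its Levi subgroups, form the only family that
satisfies \textup{(2)}, \textup{(3)} and this identity.
\end{mainthm}

So compatibility with induction replaces both (1) and (4).  One cannot simply
omit (4), as we show in type $B_6$.  The statements above are uniform, but
their proofs are not case-free, and they use Achar's theorem.

In Section~\ref{sect:formal} we collect known facts and relate $\dS$ to
Springer representations.  In Section~\ref{sect:fixed} we translate closure
relations into fixed-point conditions, and reduce the theorems to four
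statements.  These are proved in Section~\ref{sect:class} for the classical
groups and in Section~\ref{sect:exc} for the exceptional groups.
Section~\ref{sect:comments} contains the example in type $B_6$ and the
application to $p$-adic groups.

\section{Formal properties and Springer representations}
\label{sect:formal}

\subsection{The duality maps}

We call elements of $\Noc$ \emph{classes} and elements of $\Nocc$
\emph{pairs}.  We apply $\dS$, $\db$ and $\le$ to classes through their images.
A class is \emph{untwisted} if it has the form $[e,1]$, and \emph{twisted}
otherwise.  A Levi subgroup of $G$ has connected centre, so its classes are
those of its adjoint group.  All statements extend to Levi subgroups factor by
factor.  We use the following from \cite[Theorems~1 and~2, \S2]{Ac}.
\begin{enumerate}
\item[(A1)] The map $\dS$ separates the pairs over a given orbit $\orb$, and
$(\orb,1)$ is the smallest of them.
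\item[(A2)] We have $\db^3=\db$.  The pairs in the image of $\db$ are called
\emph{special}, and they satisfy $\dS\db y=\pr y$.  Every $(\orb,1)$ is
special.  We have $\db(\orb,1)=(\dBV\orb,1)$ if and only if $\orb$ is a special
orbit.
\end{enumerate}
A class is \emph{distinguished} if it is not saturated from a proper Levi
subgroup.  Every class $y$ is the saturation of a distinguished class $y_0$,
unique up to conjugacy, and $y$ is untwisted exactly when $y_0$ is
(\cite{So1}; see also \cite[\S2.1]{MMY}).

Write $x\perp y$ for condition (b) of Theorem~\ref{thm:adj}.

\begin{lem}\label{lem:easy}
If $x\le\db y$, then $x\perp y$.  The converse holds if $x$ or $y$ is special.
\end{lem}
\begin{proof}
The inequality $x\le\db y$ means that $\pr x\le\dS y$ and
$\dS x\ge\pr\db^2y$.  We have $\db^2y\ge y$, with equality if $y$ is special.
By (1) and (2), $x\le\db y$ is equivalent to $y\le\db x$, so $x$ and $y$ play
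symmetric roles.
\end{proof}

We shall study the sets
\[
D(x)=\{x'\in\Noc \mid x'\le x\},\qquad
Z(\orb^\vee)=\{x'\in\Noc\mid \dS x'\ge\orb^\vee\}.
\]
If $\dS x'\ge\orb^\vee$, then $\dBV\pr x'\ge\orb^\vee$ by (A1), so
$\pr x'\le\dBV\orb^\vee$.  Hence
\begin{equation}\label{eqn:ZD}
Z(\orb^\vee)=D(\db(\orb^\vee,1)).
\end{equation}

\subsection{Springer representations}

Let $\Spr(\orb)$ be the Springer representation for the trivial local system
on $\orb$.  The \emph{support} of an irreducible representation is the orbit
to which the Springer correspondence assigns it.

For $e\in\fm$, put $F(e)=\Spr(\dLS(M\cdot e))$, a special representation of
$W_M$.  Sommers' map is defined by truncated induction:
$\Spr(\dS[e,s])=j_{W_M}^W F(e)$.  The representation $F(e)\otimes\sgn$ lies in
the family of $\Spr(\dLS^2(M\cdot e))$.  The two are equal unless a component of
$\dLS(M\cdot e)$ is $A_4+A_1$ in $E_7$, or $A_4+A_1$ or $E_6(a_1)+A_1$ in
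$E_8$ \cite{Lu1}.  We call $e$ \emph{irregular for the sign} in these cases.

We need five known facts.  In the second and third, $Q$ is a parabolic subgroup
of $M$ with Lie algebra $\mathfrak q$ and Levi factor $M'$.
\begin{enumerate}
\item[(S1)] Each constituent of $H^M(e)$ has support $\ge M\cdot e$, and
$\Spr(\orb)$ is a constituent whenever $\orb\ge M\cdot e$ \cite{BM}.
\item[(S2)] If $e\in\fm'$, then $H^M(e)\simeq\Ind_{W_{M'}}^{W_M}H^{M'}(e)$
\cite{Lu2}.  Induction of orbits corresponds under $\Spr$ to truncated
induction \cite[Theorem~3.5]{LS}.
\item[(S3)] Each constituent of $H^M(e)|_{W_{M'}}$ occurs in $H^{M'}(\bar e')$
for some $e'\in M\cdot e\cap\mathfrak q$.  This follows from the
$W_{M'}$-equivariant Leray spectral sequence for the projection of the Springer
fibre to $M/Q$ \cite{BM}.
\item[(S4)] Let $F$ be an irreducible representation of $W_M$, and let $F_0$
be the special member of its family.  The support for $G^\vee$ of any
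constituent of $\Ind_{W_M}^WF$ is at most that of $j_{W_M}^WF_0$
\cite[Proposition~3.3 of the arXiv version]{AA}.  In particular, within a
family the special member has the greatest support.
\item[(S5)] If $M\cdot e\le M\cdot e_1$, then $\dS[e,s]\ge\dS[e_1,s]$
(\cite{Ok}; see also \cite[\S2.3]{CMO}).
\end{enumerate}
A class for $L^\vee$ has a representative $(e^\vee,s^\vee)$ with
$Z_{G^\vee}(s^\vee)^\circ\subset L^\vee$.  So (S2) and the transitivity of
truncated induction give
\begin{equation}\label{eqn:dS-sat}
\dS(\Sat y)=\Ind_L^G\dS y.
\end{equation}
With (A1), this shows that $\Sat$ is well defined on pairs.

The next statement is essentially contained in \cite{AA,CMO}.

\begin{prop}\label{prop:sign}
Let $e^\vee\in\orb^\vee$.  Then $[e,s]\in Z(\orb^\vee)$ if and only if $\sgn$
occurs in $H(e,s)\otimes H(e^\vee,1)$.
\end{prop}
\begin{proof}
Suppose that $\sgn$ occurs.  There are constituents $E$ of $H^M(e)$ and $E'$ of
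$H(e^\vee,1)$ such that $E\otimes\sgn$ occurs in $E'|_{W_M}$.  Let $e_1$ lie
in the special orbit of the family of $E$.  Then $M\cdot e\le M\cdot e_1$ by
(S1) and (S4), and $E\otimes\sgn$ is in the family of $F(e_1)$.  By (S1), (S4)
and (S5),
\[
\orb^\vee\le\operatorname{supp}E'\le\dS[e_1,s]\le\dS[e,s].
\]

For the converse, multiply $s$ by a general element of finite order in a
maximal torus of $Z_M(e)$.  This changes neither $[e,s]$ nor, by (S2),
$H(e,s)$.  Now $e$ is distinguished in $\fm$, so
$F(e)\otimes\sgn=\Spr(M\cdot e)$ occurs in $H^M(e)$.  If
$\orb^\vee\le\dS[e,s]$, then $j_{W_M}^WF(e)$ occurs in $H(e^\vee,1)$ by (S1).
Frobenius reciprocity completes the proof.
\end{proof}

\section{Rational orbits, fixed points, and induction}
\label{sect:fixed}

\subsection{Geometric sets}

Connected linear groups over $K$ have trivial $H^1$, and the absolute Galois
group of $K$ is procyclic.  So the $G(K)$-orbits in $\orb(K)$ correspond to
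conjugacy classes in $A(\orb)$.  Explicitly, suppose $s^l=1$.  Put
$\tau=t^{1/l}$ and $\zeta=\exp(2\pi i/l)$, and choose a cocharacter $\gamma$
with $\gamma(\zeta)=s$.  The orbit attached to $[e,s]$ contains
\[
X_{e,s}=\Ad(\gamma(\tau))\,e\in\g(K).
\]

\begin{lem}\label{lem:proper}
Let $\pi:Y\to\N$ be proper and $G$-equivariant.  Then $\pi(Y(K))$ is closed.
It contains $X_{e,s}$ if and only if $s$ fixes a point of $\pi^{-1}(e)$.
\end{lem}
\begin{proof}
Let $X$ be a limit of points of $\pi(Y(K))$.  After conjugating, we may assume
that $X\in\g(\C[[t]])$.  By properness, the fibre of $\pi$ over this
$\C[[t]]$-point has a point modulo every power of $t$.  By Greenberg's theorem
\cite{Gr}, it has a point over $\C[[t]]$.

If $s$ fixes $p\in\pi^{-1}(e)$, then $\gamma(\tau)p$ is a $K$-point over
$X_{e,s}$.  Conversely, given such a $K$-point $q$, put
$p(\tau)=\gamma(\tau)^{-1}q$.  This is a $\C((\tau))$-point of the complete
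variety $\pi^{-1}(e)$, and $p(\zeta\tau)=s^{-1}p(\tau)$.  Its limit at
$\tau=0$ is fixed by $s$.
\end{proof}

We call a subset of $\Noc$ \emph{geometric} if it corresponds to $\pi(Y(K))$
for some $Y$ as in the lemma.  The classes lying over a closed union of orbits
form a geometric set.  Taking disjoint unions and fibre products shows that
finite unions and intersections of geometric sets are geometric.

\subsection{Induction}

For $Z\subset\Noc(L)$, put
\[
\Ind_L^GZ=\{[e,s]\mid e\in\fp,\ s\in P,\ [\bar e,\bar s]\in Z\}.
\]
Suppose that $Z$ is geometric, defined by $Y$.  By the fixed-point criterion,
$\Ind_L^GZ$ is geometric, defined by $G\times^P(Y\times_{\fl}\fp)$.  This
description also shows that induction of geometric sets is transitive.

\begin{prop}\label{prop:ind}
If $\orb^\vee$ is the saturation of an orbit $\orb_L^\vee$ for $L^\vee$, then
$Z(\orb^\vee)=\Ind_L^GZ(\orb_L^\vee)$.
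\end{prop}
\begin{proof}
First let $\orb_L^\vee$ be distinguished, with $L\ne G$, and take
$e^\vee\in\orb_L^\vee$.  Fix a maximal torus $T\subset L$.  For $s\in T$, the
group $M'=M\cap L=Z_L(s)^\circ$ is a Levi factor of $M\cap P$, with Weyl group
$W_M\cap W_L$.  By Proposition~\ref{prop:sign}, (S2) and Mackey's formula,
$[e,s]\in Z(\orb^\vee)$ if and only if, for some $N_G(T)$-conjugate of $(e,s)$,
\begin{equation}\label{eqn:mackey}
\sgn\ \text{occurs in}\
H^M(e)|_{W_{M'}}\otimes H^{L^\vee}(e^\vee)|_{W_{M'}}.
\end{equation}
Suppose this holds.  By (S3), after conjugating $e$ in $M$ we have $e\in\fp$,
and \eqref{eqn:mackey} holds with $H^{M'}(\bar e)$ in place of $H^M(e)$.
Proposition~\ref{prop:sign} for $L$ gives $[\bar e,s]\in Z(\orb_L^\vee)$.

Conversely, let $e\in\fp$ and $s\in P$, with
$[\bar e,\bar s]\in Z(\orb_L^\vee)$.  Conjugating in $P$, we may assume that
$s\in T$.  The element $\bar e\in\fm'$ is not irregular for the sign.
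Otherwise $M'=L$ would have type $E_7$ and $\dS[\bar e,s]=A_4+A_1$, and no
distinguished orbit lies below this one.  Hence
$F(\bar e)\otimes\sgn=\Spr(\orb')$ for an orbit $\orb'\ge M'\cdot\bar e$.
Since $e$ lies in the closure of $\Ind_{M'}^M\orb'$, (S1) and (S2) show that
$\Spr(\orb')$ occurs in $H^M(e)|_{W_{M'}}$.  By (S1), $F(\bar e)$ occurs in
$H^{L^\vee}(e^\vee)|_{W_{M'}}$.  This gives \eqref{eqn:mackey}.

The first half of the argument applies to every representative $(e,s)$ of a
class in $Z(\orb^\vee)$.  So the general case follows by inducing in stages
from a Levi subgroup in which $\orb_L^\vee$ is distinguished.
\end{proof}

\subsection{Reduction of the main theorems}

Consider the following statements about a simple group.
\begin{enumerate}
\item[(I)] If $x$ and $y$ are nonspecial pairs and $x\perp y$, then
$x'\perp y$ for some $x'>x$.
\item[(II)] If $\orb^\vee$ is distinguished, then $Z(\orb^\vee)$ is geometric.
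\item[(III)] If $y_0$ is a twisted distinguished class for $L^\vee$, then some
class in $\Ind_L^GD(\db y_0)$ has image $\db(\Sat y_0)$.
\item[(IV)] If $y$ is a distinguished class, then $\db y=(\dS y,1)$.
\end{enumerate}
They are trivial in type $A$.

\begin{prop}\label{prop:reduce}
Taken for all simple groups, \textup{(I)} implies Theorem~\ref{thm:adj},
\textup{(II)} implies Theorem~\ref{thm:closed}, and \textup{(I)--(IV)} imply
Theorem~\ref{thm:ind}.
\end{prop}
\begin{proof}
In Theorem~\ref{thm:adj}, (b) and (c) are equivalent by
Proposition~\ref{prop:sign}.  The equivalence with (a) follows from
Lemma~\ref{lem:easy} and (I), by descending induction on $x$.  If $\delta$
satisfies (2) and (3), then $\pr\delta y=\dS y$ and
$\dS\delta y=\pr\delta^2y\ge\pr y$.  So $\delta y\perp y$, and
$\delta y\le\db y$.

By (II) and Proposition~\ref{prop:ind}, every $Z(\orb^\vee)$ is geometric.  So
is $D(x)$, which consists of the classes in $Z(\dS x)$ lying over the closure
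of $\pr x$.  Lemma~\ref{lem:proper} now gives Theorem~\ref{thm:closed}.

Let $y$ be a class for $L^\vee$, and let $x\in\Ind_L^GD(\db y)$.  We have
$\pr x\le\dS\Sat y$ by \eqref{eqn:dS-sat}, and $\dS x\ge\pr\Sat y$ by
Proposition~\ref{prop:ind}.  Theorem~\ref{thm:adj} therefore gives
\[
\Ind_L^GD(\db y)\subset D(\db\Sat y).
\]
We must show that $\db\Sat y$ is attained.  Write $y$ as the saturation of a
distinguished class $y_0$ for $L_0^\vee\subset L^\vee$.  The inclusion just
proved, applied to $L_0\subset L$, gives
$\Ind_{L_0}^GD(\db y_0)\subset\Ind_L^GD(\db y)$.  So we may assume that
$y=y_0$.  The untwisted case is \eqref{eqn:ZD} together with
Proposition~\ref{prop:ind}, and the twisted case is (III).

For uniqueness, let $\delta$ be another family and let $y_0$ be distinguished.
Then $\delta y_0\le\db y_0=(\dS y_0,1)$ by (IV).  Both pairs lie over the same
orbit, so they are equal by (A1).  Inducing gives
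$\delta\Sat y_0=\db\Sat y_0$.
\end{proof}

\section{Proofs in the classical groups}
\label{sect:class}

\subsection{Partitions}

We compute in $SO(V)$ or $Sp(V)$.  Let $n$ be the rank.  Write
$\dim V=2n+\kappa$, and let $2n+\kappa'$ be the corresponding dimension for
$G^\vee$.  Thus $(\kappa,\kappa')$ is $(1,0)$, $(0,1)$ or $(0,0)$ in type $B$,
$C$ or $D$.  When a definition is applied to $G^\vee$, the numbers $\kappa$
and $\kappa'$ are exchanged.  All congruences are modulo $2$.

Partitions are padded with zeros, and we put $\pi_0=\infty$.  For $j\ge0$, let
\[
\sigma_j(\pi)=\sum_{1\le i\le j}\pi_i,\qquad t_j(\pi)=\sum_{i>j}\pi_i,\qquad
r_j(\pi)=t_j(\pi^*)=\sum_{i\ge1}\max(\pi_i-j,0).
\]
The sequences $t_j$ and $r_j$ are convex.  The second difference of $r_j$ at
$j\ge1$ is the multiplicity of the part $j$.  We have $\pi\le\pi'$ if and only
if $t_j(\pi)\ge t_j(\pi')$ for all $j$.

Let $e\in\g$ have Jordan type $\lambda$, and put
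$\rho_j(\lambda)=r_j(\lambda)-\kappa$.  The form
$q_j(e)=\langle\,\cdot\,,e^j\,\cdot\,\rangle$ has rank $r_j(\lambda)$.  It is
symmetric if $j\equiv\kappa'$, and we then call $j$ \emph{symmetric}.  For other
$j$ it is alternating, so $\rho_j(\lambda)\equiv\kappa$.  The positive symmetric
parts of $\lambda$ have even multiplicity.

Call an index $j$ \emph{regular} for $\pi$ if $\sigma_j(\pi)\equiv0$ in
symplectic type, or $\sigma_j(\pi)\equiv j$ in orthogonal type.  A partition of
the right size is a Jordan type if and only if, for each irregular $j$, the
indices $j\pm1$ are regular and $\pi_j=\pi_{j+1}$.  Three observations will be
used repeatedly.
\begin{enumerate}
\item[(P1)] Let $\pi$ be a partition of $2n+\kappa'$, viewed in the type of
$G^\vee$.  A symmetric $j$ is regular for $\pi$ exactly when $t_j(\pi)$ is
even.  Any other $j$ is regular exactly when $t_j(\pi)\not\equiv\kappa$.
\item[(P2)] If $\lambda_k\ge j\ge\lambda_{k+1}$, then
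$\rho_j(\lambda)=\sigma_k(\lambda)-jk-\kappa$.  If moreover $j$ is symmetric
and $k$ is regular for $\lambda$, then $\rho_j(\lambda)\equiv k+\kappa$.
\item[(P3)] Passing from $\pi$ to its collapse, the largest Jordan type below
it, fixes $t_j$ at regular indices and raises it by at most $1$ elsewhere.
\end{enumerate}
The first two are immediate.  For (P3), raise $t_j(\pi)$ by $1$ at each
irregular $j$, except where $j\pm1$ are regular and $\pi_j=\pi_{j+1}$.  The
number $\pi_j-\pi_{j+1}$ has the parity of the number of irregular neighbours
of $j$, so the new sequence is still convex.  It defines a Jordan type below
$\pi$, and the collapse lies between the two.

For Jordan types $\lambda$ for $G$ and $\mu$ for $G^\vee$, put
\[
\Delta(k,j)=2n+\kappa+\kappa'+jk-\sigma_k(\lambda)-\sigma_j(\mu).
\]
Then
\begin{equation}\label{eqn:Delta}
t_j(\mu)-\rho_j(\lambda)=\min_k\Delta(k,j),\qquad
t_k(\lambda)-\rho_k(\mu)=\min_j\Delta(k,j).
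\end{equation}
The minima are attained when $\lambda_k\ge j\ge\lambda_{k+1}$ and when
$\mu_j\ge k\ge\mu_{j+1}$, respectively.

\subsection{Sommers' map as a system of inequalities}

A class $x$ over $\lambda$ is given by a decomposition $\lambda=\nu\cup\eta$.
Here $V=V_\nu\oplus V_\eta$, and $s$ acts by $-1$ on $V_\nu$ and by $1$ on
$V_\eta$.  The parts of $\nu$ are nonsymmetric, and there is an even number of
them in the orthogonal case.  Only their multiplicities modulo $2$ matter, so
we may take them to be distinct \cite{So1}.

For symmetric $j$, let $\epsilon_j(x)\in\{0,1\}$ be the parity of the number of
parts of $\nu$ exceeding $j$.  Thus $\epsilon_j(x)\equiv r_j(\nu)$.  Put
\[
m_j(x)=\begin{cases}\epsilon_j(x)&\text{if $j$ is symmetric and
$\rho_j(\lambda)$ is even,}\\ 0&\text{otherwise.}\end{cases}
\]
We recall three facts from \cite{So2} and \cite[\S\S3.5 and~5]{Ac}.  First,
$\dBV\eta$ is the collapse of $\eta^*$, after removing a box from its last row
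in type $B$, or adding one to its first row in type $C$.  Second, $\dS x$ is
the collapse of the row-by-row sum $\nu^*+\dBV\eta$.  Third, in the present
notation,
\begin{equation}\label{eqn:special}
\text{$x$ is special}\iff
\text{$m_a(x)=0$ for every positive part $a$ of $\lambda$.}
\end{equation}

In type $D$, if $\lambda$ is not very even, then $(e,s)$ is fixed by an element
of $O(V)\setminus SO(V)$, so $\dS x$ is not very even either.  The classes to
which we apply the lemmas below all have an odd part.  So inequalities of
orbits will be the same as inequalities of partitions.

\begin{lem}\label{lem:ineq}
A Jordan type $\mu$ for $G^\vee$ satisfies $\mu\le\dS x$ if and only if
\begin{equation}\label{eqn:ineq}
t_j(\mu)\ge\rho_j(\lambda)+m_j(x)\qquad\text{for all $j\ge0$.}
\end{equation}
Moreover, $t_j(\dS x)\le\rho_j(\lambda)+1$ for nonsymmetric $j$.
\end{lem}
\begin{proof}
We first note the following, valid in every rank.
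\begin{itemize}
\item[$(*)$] If $t_j(\mu)\ge\rho_j(\lambda)$ for all $j$, the inequality is
strict whenever $j$ is symmetric and $\rho_j(\lambda)$ is odd.
\end{itemize}
Indeed, equality would make $j$ irregular for $\mu$.  Then
$2t_j(\mu)=t_{j-1}(\mu)+t_{j+1}(\mu)$, and
$t_{j\pm1}(\mu)>\rho_{j\pm1}(\lambda)$ by (P1).  This contradicts the convexity
of $\rho_j$.

By (P1) and (P3), $t_j(\dBV\eta)$ is $\rho_j(\eta)$ or $\rho_j(\eta)+1$.  For
symmetric $j$, (P3) and $(*)$ show that it is the even one of these.  Put
$u_j=r_j(\nu)+t_j(\dBV\eta)$.  This is a convex sequence, and $\mu\le\dS x$
means that $t_j(\mu)\ge u_j$ for all $j$.  We have
$u_j-\rho_j(\lambda)\in\{0,1\}$.  This difference equals $m_j(x)$ when $j$ is
symmetric and $\rho_j(\lambda)$ is even.  So $\mu\le\dS x$ implies
\eqref{eqn:ineq}.  The last assertion of the lemma follows from (P1) and (P3).

Conversely, assume \eqref{eqn:ineq}.  For symmetric $j$ we get
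$t_j(\mu)\ge u_j$, using $(*)$ if $\rho_j(\lambda)$ is odd.  For nonsymmetric
$j$, we need only consider the case $t_j(\mu)=\rho_j(\lambda)$.  Then $j$ is
irregular for $\mu$, so
$2t_j(\mu)=t_{j-1}(\mu)+t_{j+1}(\mu)\ge u_{j-1}+u_{j+1}\ge2u_j$.
\end{proof}

\begin{lem}\label{lem:raise}
Let $y$ be a class for $G^\vee$ over $\mu$, and let $\lambda\le\dS y$.  Let $a$
be a positive symmetric part of $\lambda$ such that $\rho_a(\lambda)$ is even
and $t_a(\mu)>\rho_a(\lambda)$.  Form $\lambda^+$ from $\lambda$ by replacing
two parts $a,a$ with $a+1,a-1$.  Then $\lambda^+\le\dS y$.
\end{lem}
\begin{proof}
Let the rows of length $a$ be those with indices $h_0+1,\dots,h$.  The indices
$h_0$ and $h$ are regular, so $h_0\equiv h\equiv\kappa$ by (P2).  Passing to
$\lambda^+$ lowers $t_k$ by $1$ for $h_0<k<h$ and changes no other $t_k$.  Put
$g(k)=t_k(\lambda)-\rho_k(\mu)$.  By Lemma~\ref{lem:ineq} for $G^\vee$, we have
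$g(k)\ge m_k(y)$, and we need strict inequality for $h_0<k<h$.

The function $g$ is concave and nonnegative on $[h_0,h]$.  If it vanishes at an
interior point $k$, it vanishes on the whole interval.  Then $\rho_k(\mu)$ has
slope $-a$ there, so $\mu_a\ge k\ge\mu_{a+1}$.  By \eqref{eqn:Delta} we get
$\Delta(k,a)=0$, contrary to $t_a(\mu)>\rho_a(\lambda)$.  So $g(k)\ge1$.

If $m_k(y)=1$, then $\rho_k(\mu)$ is even and $k\equiv\kappa\equiv h_0$.  So
$k$ is regular for $\lambda$, and $t_k(\lambda)$ is even by (P1).  Hence
$g(k)\ge2$.
\end{proof}

\begin{proof}[Proof of \textup{(I)}]
Let $x$ and $y$ lie over $\lambda$ and $\mu$.  By \eqref{eqn:special}, we have
$m_a(x)=1$ for some positive part $a$.  Then $t_a(\mu)>\rho_a(\lambda)$ by
Lemma~\ref{lem:ineq}, so $\lambda^+\le\dS y$.  Let $x'$ be the class over
$\lambda^+$ with the same $\nu$.  Passing to $x'$ raises $\rho_a$ by $1$,
changes $m_a$ to $0$, and changes no other $\rho_j$ or $m_j$.  So
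$\dS x'=\dS x$ by Lemma~\ref{lem:ineq}.  Thus $x'>x$ and $x'\perp y$.
\end{proof}

\begin{proof}[Proof of \textup{(II)}]
It suffices to show that each inequality in \eqref{eqn:ineq} defines a
geometric set, since all but finitely many hold automatically.  Put
$R=t_j(\mu)+\kappa$.  If $j$ is nonsymmetric or $t_j(\mu)$ is odd, the
inequality just says that $\operatorname{rank}e^j\le R$.  Otherwise, let
\[
Y=\{(e,\omega)\in\N\times\textstyle\bigwedge^RV^*\mid
\operatorname{rank}e^j\le R,\ \ \bigwedge^Rq_j(e)=\omega\otimes\omega\}.
\]
This is finite over $\N$.  The adjoint group acts on it, because $R$ is even in
types $C$ and $D$.  If $\operatorname{rank}e^j<R$, the fibre over $e$ is a
point.  If $\operatorname{rank}e^j=R$, it consists of two opposite generators
of $\bigwedge^R(V/\ker e^j)^*$.  The element $s$ acts on this line by
$(-1)^{r_j(\nu)}$, so it has a fixed point exactly when $m_j(x)=0$.
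\end{proof}

\begin{proof}[Proof of \textup{(IV)}]
Let $y$ lie over $\mu$.  No positive part of $\mu$ is symmetric for $G^\vee$,
since two such equal parts would split off into a general linear factor of a
Levi subgroup.  So $y$ is special, and every $j$ with $t_j(\mu)>0$ is regular
for $\mu$.  Let $x=\db y$ lie over $\lambda$.  Then $x$ is special and
$\dS x=\mu$.

Suppose that $m_j(x)=1$.  Then $j>0$, and $j$ is not a part of $\lambda$.  By
Lemma~\ref{lem:ineq},
\[
\rho_j(\lambda)+1\le t_j(\mu)\le\tfrac12\big(t_{j-1}(\mu)+t_{j+1}(\mu)\big)
\le\tfrac12\big(\rho_{j-1}(\lambda)+\rho_{j+1}(\lambda)\big)+1
=\rho_j(\lambda)+1.
\]
So $t_j(\mu)$ is odd, contradicting (P1).  Thus every $m_j(x)$ vanishes.  By
Lemma~\ref{lem:ineq} and (A1), $x=(\dS y,1)$.
\end{proof}

\subsection{Induction}

Call $(\nu,\eta)$ \emph{normalized} if $\epsilon_j=m_j$ for all symmetric $j$.
Every pair has a normalized representative: take for $\nu$ the set of
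nonsymmetric $a\ge1$ with $m_{a-1}\ne m_{a+1}$.  Each such $a$ is a part of
$\lambda$, for otherwise $\epsilon_{a-1}=\epsilon_{a+1}$ and
$\rho_{a-1}\equiv\rho_{a+1}$.  This choice leaves the $m_j$ unchanged, and so
represents the same pair by Lemma~\ref{lem:ineq} and (A1).

Consider a Levi subgroup $GL_b\times G'$.  Let $y'$ be a class for $G'^\vee$
over $\mu'$.  Let $y$ be the saturation of its product with the regular orbit
of $GL_b$, so that $y$ lies over $\mu=\mu'\cup[b,b]$.  Put $\lambda'=\dS y'$
and $\lambda=\dS y$.  By \eqref{eqn:dS-sat}, $\lambda$ is induced from
$0\times\lambda'$.  There are two cases \cite[\S7.3]{CM}.  If $b$ is regular for
$\lambda'$, we add $2$ to the first $b$ rows.  Otherwise
$\lambda'_b=\lambda'_{b+1}=a$ is symmetric, and we add $2$ to the first $b-1$
rows and $1$ to rows $b$ and $b+1$.

\begin{lem}\label{lem:step}
Let $x$ be a normalized class over $\lambda$ with $\mu\le\dS x$.  Then
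$x\in\Ind\{0\times x'\}$ for a normalized class $x'$ over $\lambda'$ with
$\mu'\le\dS x'$.
\end{lem}
\begin{proof}
Mark a set of rows of $\lambda$, of distinct lengths, that make up $\nu$.  Let
$\chi_k\in\{0,1\}$ be the parity of the number of marked rows among the first
$k$.  Let $j$ be symmetric, and let $k$ be regular for $\lambda'$, with
$\lambda'_k\ge j\ge\lambda'_{k+1}$.  We claim that
\begin{equation}\label{eqn:chi}
\chi_k\le t_j(\mu')-\rho_j(\lambda'),\qquad
\text{and $\chi_k=0$ if $\rho_j(\lambda')$ is odd.}
\end{equation}
Put $i=j+2$ if $k\le b$, and $i=j$ otherwise.  Then
$\lambda_k\ge i\ge\lambda_{k+1}$, so $\chi_k=\epsilon_i(x)=m_i(x)$.  We have
$\sigma_k(\lambda)=\sigma_k(\lambda')+2\min(k,b)$.  By (P2),
$\rho_i(\lambda)\equiv\rho_j(\lambda')$, which gives the second assertion.
Also $\sigma_{j+2}(\mu)\ge\sigma_j(\mu')+2b$ and
$\sigma_j(\mu)\ge\sigma_j(\mu')$.  So $\Delta(k,i)\le\Delta'(k,j)$, where
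$\Delta'$ is formed from $\lambda'$ and $\mu'$.  The first assertion now
follows from \eqref{eqn:Delta} and \eqref{eqn:ineq}.

Suppose that $b$ is irregular for $\lambda'$.  If $\rho_a(\lambda')$ is even,
then $t_a(\mu')=\rho_a(\lambda')$.  This is clear for $a=0$, and for $a>0$ it
follows from Lemma~\ref{lem:raise}, since $\lambda'=\dS y'$.  Whatever the
parity, \eqref{eqn:chi} with $j=a$ gives $\chi_{b-1}=\chi_{b+1}=0$.  Rows $b$
and $b+1$ have equal length, so neither is marked.

In both cases, then, the marked rows of $\lambda$ and the rows of $\lambda'$
with the same indices have lengths of the same parity.  Marking the latter
defines a class $x'=(\nu',\eta')$.  Let $b_1$ of the first $b$ rows be marked.
Then $\nu$ is induced from $\nu'$ and the zero orbit of $GL_{b_1}$, and $\eta$
is induced from $\eta'$ and the zero orbit of $GL_{b-b_1}$.  Carrying out these
inductions in $V_\nu$ and $V_\eta$ shows that $x\in\Ind\{0\times x'\}$.

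For symmetric $j$, let $k$ be the number of parts of $\lambda'$ exceeding $j$.
Then $k$ is regular and $\epsilon_j(x')=\chi_k$.  So \eqref{eqn:chi} shows that
$x'$ is normalized and satisfies \eqref{eqn:ineq} at $j$.  At nonsymmetric $j$
we need only $\Delta'\ge0$, which follows from $\lambda'=\dS y'$.  Hence
$\mu'\le\dS x'$.
\end{proof}

\begin{proof}[Proof of \textup{(III)}]
Here $L=GL_{b_1}\times\dots\times GL_{b_r}\times G_0$, and $y_0$ is regular in
the general linear factors.  Start from a normalized representative of
$\db\Sat y_0$, and apply Lemma~\ref{lem:step} once for each of these factors.
We reach a class $x_0$ for $L$ with $x_0\perp y_0$.  It lies in $D(\db y_0)$
by Theorem~\ref{thm:adj}.  That set is geometric by Theorem~\ref{thm:closed},
so we conclude by transitivity of induction.  Both theorems are available for
$L$, by (I) and (II).
\end{proof}

\section{Explicit calculations in the exceptional groups}
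\label{sect:exc}

As in \cite{Ac}, a twisted class is written $(L_1,L_2)$.  Here $L_1$ is the
Bala--Carter label of $e$ in $\g$, and $L_2$ is its label in $\fm$, with primes
omitted.  The values of $\dS$ are taken from \cite{So2}, and the nonspecial
pairs from \cite[\S6]{Ac}.  For the closure order we refer to \cite{Sp,FJLS}.

Table~\ref{tab:pairs} lists all nonspecial pairs $x$, with the orbit
$\orb^+(x)=\pr\db^2x$.  It also lists all pairs with nontrivial conjugacy
class whose orbit lies strictly below the dual of a distinguished orbit.
Neither kind occurs in $G_2$ or $E_6$.  The last column is explained in
\S\ref{subsect:closed}.

\begin{table}[ht]
\small
\[
\begin{array}{c|l|l|l|l}
G & x & \dS x & \orb^+(x) & \text{obstructs}\\ \hline
F_4 & (\tilde A_1,2A_1) & F_4(a_2) & A_1+\tilde A_1 & \\
 & (B_2,A_3) & B_2 & & F_4(a_3)\\
 & (C_3(a_1),A_1+B_2) & C_3(a_1) & & F_4(a_3)\\ \hline
E_7 & (A_2,4A_1) & D_6 & & \\
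 & (A_2+A_1,5A_1) & E_7(a_4) & A_2+2A_1 & \\
 & (A_4+A_1,2A_3+A_1) & A_3+A_2+A_1 & A_4+A_2 & \\
 & (D_5(a_1),D_4+2A_1) & A_3+A_2 & D_5(a_1)+A_1 & \\ \hline
E_8 & (A_2,4A_1) & E_7 & & E_8(a_4)\\
 & (A_2+A_1,5A_1) & E_8(b_4) & A_2+2A_1 & \\
 & (2A_2,A_2+4A_1) & D_7 & & E_8(b_5)\\
 & (D_4(a_1),A_3+2A_1) & E_7(a_2) & & E_8(a_6)\\
 & (D_4(a_1),3A_2) & E_6+A_1 & & E_8(a_6)\\
 & (D_4(a_1)+A_1,A_3+3A_1) & D_7(a_1) & A_3+A_2 & \\
 & (D_4(a_1)+A_1,3A_2+A_1) & E_8(b_6) & A_3+A_2+A_1 & \\
 & (D_4(a_1)+A_2,A_3+A_2+2A_1) & A_7 & & \\
 & (A_4,2A_3) & D_6 & & \\
 & (A_4+A_1,2A_3+A_1) & D_5+A_2 & A_4+A_2 & \\
 & (A_4+2A_1,D_4(a_1)+A_3) & D_5+A_2 & A_4+A_2 & \\
 & (D_5(a_1),D_4+2A_1) & E_7(a_4) & D_5(a_1)+A_1 & \\
 & (E_6(a_3),A_5+A_1) & D_5+A_1 & & E_8(a_7)\\
 & (E_6(a_3)+A_1,A_5+2A_1) & E_7(a_5) & & E_8(a_7)\\
 & (D_6(a_2),D_4+A_3) & D_6(a_2) & & E_8(a_7)\\
 & (E_7(a_5),D_6(a_2)+A_1) & E_7(a_5) & & E_8(a_7)\\
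 & (E_7(a_5),A_5+A_2) & E_6(a_3)+A_1 & & E_8(a_7)\\
 & (E_6(a_1)+A_1,A_7+A_1) & A_3+A_2+A_1 & E_8(b_6) & \\
 & (E_7(a_3),D_6+A_1) & A_3+A_2 & D_7(a_1) &
\end{array}
\]
\caption{Pairs in the exceptional groups.  The orbit $\orb^+(x)$ is shown
exactly when $x$ is nonspecial.}
\label{tab:pairs}
\end{table}

\subsection{Nonspecial pairs}

\begin{proof}[Proof of \textup{(I)}]
Take $x'=\db^2x$.  Since $\dS x'=\dS x$, we need only show that
$\orb^+(x)\le\dS y$.  In $F_4$ this is $A_1+\tilde A_1\le F_4(a_2)$.  In $E_8$,
the possible orbits $\dS y$ form the chain
\[
A_3+A_2<A_3+A_2+A_1<E_7(a_4)<D_5+A_2<E_8(b_6)<D_7(a_1)<E_8(b_4).
\]
In $E_7$ they form the chain with the first three of these labels.  By
inspection, the first member of the chain that is $\ge\pr x$ is also
$\ge\orb^+(x)$, except for $x=(D_4(a_1)+A_1,3A_2+A_1)$ in $E_8$.  For this $x$,
the required inequality fails only if $y=(E_7(a_3),D_6+A_1)$.  But then
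$\pr y=E_7(a_3)$ and $\dS x=E_8(b_6)$ are distinct orbits of dimension $220$,
so $x\perp y$ does not hold.
\end{proof}

\subsection{Closed sets}\label{subsect:closed}

Let $\orb^\vee$ be distinguished, and take $e_0\in\orb_0=\dBV\orb^\vee$.  Then
$\dBV\orb_0=\orb^\vee$, and $A(\orb_0)=\bar A(\orb_0)$ in each case.  By
\eqref{eqn:ZD} and (A1), the set $Z(\orb^\vee)$ lies over $\overline{\orb_0}$,
and over $\orb_0$ it contains only the untwisted class.

Say that $x$ \emph{obstructs} $\orb^\vee$ if $\pr x<\orb_0$ but
$x\notin Z(\orb^\vee)$.  Such a class is nontrivial in $\bar A$, so it appears
in Table~\ref{tab:pairs}.  The last column records all obstructions.  In
checking that column one uses the relation $E_8(b_6)<E_6+A_1$, which is missing
from some printed diagrams.  It also follows from (S5), with $M$ of type
$3A_2+A_1$.

Let $\pi:Y\to\overline{\orb_0}$ be the normalization of $\overline{\orb_0}$ in
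the cover $G/Z_G(e_0)^\circ$, and let $Z_Y$ be the corresponding geometric set.
It contains every untwisted class over $\overline{\orb_0}$, and no twisted
class over $\orb_0$.  We study $Y$ through equivariant maps to representations.
Such maps are used in \cite{JLSY} to construct covers of special pieces.

\begin{lem}\label{lem:cov}
Let $V$ be a representation of $G$, and suppose that $Z_G(e_0)^\circ$ acts
trivially on $e_0^NV$.  If $[e,s]\in Z_Y$, then $s$ acts trivially on $e^NV$.
\end{lem}
\begin{proof}
Choose a basis $(v_i)$ of $e_0^NV$, and write $e_0^N=\sum v_i\otimes f_i$ with
$f_i\in V^*$.  The $v_i$, and hence the $f_i$, are fixed by $Z_G(e_0)^\circ$.
So they define equivariant maps from $G/Z_G(e_0)^\circ$ to $V$ and $V^*$.
These extend to $Y$, which is normal and has boundary of codimension at least
$2$.  By density, $\pi(p)^N=\sum v_i(p)\otimes f_i(p)$ for all $p\in Y$.  If
$s$ fixes $p\in\pi^{-1}(e)$, it fixes each $v_i(p)$, and the span of these
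vectors contains $e^NV$.
\end{proof}

\begin{proof}[Proof of \textup{(II)}]
Let $U$ be an open union of orbits in $\overline{\orb_0}$.  The set
\[
Z_U=Z_Y\cup\{x\mid\pr x\subset\overline{\orb_0}\setminus U\}
\]
is geometric.  If $\orb^\vee$ has no obstruction, then
$Z(\orb^\vee)=Z_{\orb_0}$.  This covers $G_2$, $E_6$ and $E_7$.

For $E_8(b_5)$, the only obstruction has $\dS x=D_7$.  We have
$E_7(a_2)<E_8(b_5)$ and $E_7(a_2)\not\le D_7$.  So
$Z(E_8(b_5))=Z_{\orb_0}\cap Z(E_7(a_2))$.  The last set is geometric by
Proposition~\ref{prop:ind} and the case of $E_7$.

Four orbits remain.  For each, let $U$ be the union of $\orb_0$ and the orbits
that carry obstructions.  The closure diagrams show that $U$ is open in
$\overline{\orb_0}$.  Every twisted class over $U\setminus\orb_0$ is an
obstruction.  So $Z(\orb^\vee)=Z_U$, provided that no obstruction lies in
$Z_Y$.  We apply Lemma~\ref{lem:cov} with the following data.
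\[
\begin{array}{c|cccc}
\orb^\vee & F_4(a_3) & E_8(a_4) & E_8(a_6) & E_8(a_7)\\
\orb_0 & F_4(a_3) & A_2+A_1 & D_4(a_1)+A_1 & E_8(a_7)\\
V & \C^{26} & \g & \g & \g\\
N & 4 & 4 & 6 & 10
\end{array}
\]
In each case $N$ is the largest weight on $V$ of a neutral element for $e_0$.
So $e_0^NV$ is the top weight space, and the unipotent radical of $Z_G(e_0)$
acts trivially on it.  In the first and last cases, the reductive part of
$Z_G(e_0)^\circ$ is trivial.  In the other two it is semisimple and acts
orthogonally on a space of dimension $1$ or $2$, hence trivially.  It remains to
show that $s$ acts nontrivially on $e^NV$, for one representative of each
obstruction.

In $E_8$, choose the representative with $e$ distinguished in $\fm$.  Within
the semisimple algebra named by a label, the rank of $(\ad e)^N$ is as follows.
\begin{itemize}
\item For $N=4$, it is $1$ for $A_2$ and $0$ for $A_1$.
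\item For $N=6$, it is $2$ for $D_4(a_1)$, $1$ for $A_3$, and $0$ for $A_1$ and
$A_2$.
\item For $N=10$, it is $3$ for $E_7(a_5)$, $2$ for $E_6(a_3)$ and $D_6(a_2)$,
$1$ for $A_5$ and $D_4$, and $0$ for $A_1$, $A_2$ and $A_3$.
\end{itemize}
For each obstruction $(L_1,L_2)$, the rank is smaller for $L_2$ than for $L_1$.
The fixed space of $s$ in $(\ad e)^N\g$ is $(\ad e)^N\fm$, which is therefore a
proper subspace.

In $F_4$, take $s$ to be the central involution of $M=\mathrm{Spin}_9$.  The
two obstructions are represented by elements $e$ of Jordan types $[4,4,1]$ and
$[5,2,2]$.  Their neutral elements are $(3,3,1,1)$ and $(4,2,1,1)$.  Both have
largest weight $4$ on the spin module $\C^{16}\subset V$.  So $e^4\ne0$ on this
submodule, on which $s$ acts by $-1$.
\end{proof}

\subsection{Induction}

\begin{proof}[Proof of \textup{(III)} and \textup{(IV)}]
Put $y=\Sat y_0$.  If $\db y=(\dS y,1)$, then (III) follows from
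\eqref{eqn:dS-sat}, by taking $s=1$.  The orbits with $A\ne\bar A$ are all
special, so by (A2) this covers the twisted classes that are trivial in
$\bar A$.  The tables of \cite{So2,Ac} leave seven twisted classes $y$.  We
list them below, naming $y$ and $\db y$ by their second labels.  In rows 5
and~7, the orbit $\dS y_0$ lies in the factor $E_6$.
\[
\begin{array}{c|c|l|l|l|l}
 & G & y & \db y & L & \dS y_0\\ \hline
1 & F_4 & A_1+B_2 & A_1+B_2 & B_3 & [2^2,1^3]\\
2 & F_4 & A_3 & A_3 & C_3 & [2,1^4]\\
3 & E_8 & D_6(a_2)+A_1 & D_6(a_2)+A_1 & E_7 & (A_3+A_1)'\\
4 & E_8 & A_5+A_2 & A_5+2A_1 & E_7 & 2A_2+A_1\\
5 & E_8 & A_5+2A_1 & A_5+A_2 & E_6+A_1 & 3A_1\\
6 & E_8 & D_4+A_3 & D_4+A_3 & D_7 & [3,2^4,1^3]\\
7 & E_8 & 3A_2+A_1 & D_8(a_3) & E_6+A_1 & 2A_2+A_1
\end{array}
\]
None of these classes is distinguished, and distinguished orbits are special.
This proves (IV).

For (III), choose $s\in T$ with connected centralizer $M$ as in the next table.
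Let $P$ be defined by the coweight $\omega$, written in the standard
coordinates for $M$.  In $E_8$, lattice vectors of squared length $2$, $4$ and
$6$ have centralizers of types $E_7$, $D_7$ and $E_6+A_1$.  So $L$ has the
required type, as it does in $F_4$.  Since $-1\in W$, the two parabolic
subgroups with Levi factor $L$ are conjugate.  We give $\bar e$ by its Jordan
types in the factors of $M\cap L$, and take $e$ in the induced orbit of $M$.
\[
\begin{array}{c|c|l|l|l|l}
 & M & \omega & \fm\cap\fl & \bar e & e\\ \hline
1 & B_4 & (1^4) & \mathfrak{gl}_4 & [2,1^2] & [5,2^2]\\
2 & B_4 & (1^2,0^2) & \mathfrak{gl}_2+\mathfrak{so}_5 & [1^2],[2^2,1] & [4^2,1]\\
3 & D_8 & \frac12(1^8) & \mathfrak{gl}_8 & [4,2,1^2] & [7,5,2^2]\\
4 & D_8 & \frac12(1^8) & \mathfrak{gl}_8 & [3^2,2] & [6^2,3,1]\\
5 & A_8 & (1^3,0^3,(-1)^3) & \mathfrak{s}(\mathfrak{gl}_3^{\,3})
  & [2,1],[2,1],[2,1] & [6,3]\\
6 & D_8 & (1^4,0^4) & \mathfrak{gl}_4+\mathfrak{so}_8 & [2,1^2],[3,2^2,1]
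  & [7,4^2,1]\\
7 & D_8 & \frac12(3^2,1^6) & \mathfrak{gl}_2+\mathfrak{gl}_6 & [2],[3^2] & [9,7]
\end{array}
\]
In each row, the Bala--Carter label of $e$ in $\fm$ is that of $\db y$.  So
$[e,s]$ has image $\db y$.

The $L$-orbit of $\bar e$ is $\dS y_0$.  In rows 1 and 2, $\bar e$ is a long
root vector.  Rows 4 and 5 are immediate.  In row 3, $\bar e$ is not even, which
excludes the even orbit $(A_3+A_1)''$.  In row 6, the subsystem is
$D_3+D_4\subset D_7$.  The first Jordan type becomes $[2^2,1^2]$ in $D_3$, and
the second is invariant under triality.  In row 7, the root
$\frac12(1,-1,1^3,(-1)^3)$ of $L$ is orthogonal to neither simple factor of
$M\cap L$, so both factors lie in $E_6$.

Finally, the seven orbits $\dS y_0$ have trivial component groups in $L$.  So
$[\bar e,s]$ is untwisted, and it lies in $D(\db y_0)$ by (A1).
\end{proof}

By Proposition~\ref{prop:reduce}, this completes the proofs of
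Theorems~\ref{thm:adj}, \ref{thm:closed} and~\ref{thm:ind}.

\section{Further comments}
\label{sect:comments}

\subsection{The maximality axiom}

It is natural to ask whether (1)--(3) already determine $\db$.  They do not.

\begin{prop}
For $G$ of type $B_6$, there is a pair of maps $\delta\ne\db$ satisfying
\textup{(1)--(3)}.
\end{prop}
\begin{proof}
Let $x$ and $x^+$ lie over $[4,4,3,1,1]$ and $[5,3,3,1,1]$, both with
$\nu=[3,1]$.  In type $C_6$, let $y$ and $y^+$ lie over $[4,3,3,2]$ and
$[4,4,2,2]$, both with $\nu=[2]$.  All four pairs are special by
\eqref{eqn:special}.  Lemma~\ref{lem:ineq} gives $\dS x=\dS x^+=\pr y$ and
$\dS y=\dS y^+=\pr x$.  Hence $\db x=y$.

The orbits $\pr x$ and $\pr y$ have canonical quotients of order $2$, so $x$
and $y$ are the greatest pairs over them.  The partition $\pr x$ is the collapse
of $[4^3,1]$.  Any larger Jordan type therefore has $\sigma_1\ge5$, and
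dominates $\pr x^+$.  Any Jordan type larger than $\pr y$ has $\sigma_2\ge8$,
since $\sigma_2=7$ forces its first three rows to be $4,3,3$.  So it dominates
$\pr y^+$.  It follows that every pair $>x$ is $\ge x^+$, and every pair $>y$
is $\ge y^+$.

Remove $x$ and $y$ from the two sets of special pairs.  The map $\db$ is still
an order-reversing bijection between the remaining sets.  Each pair $z$ has a
least remaining pair $c(z)$ above it, namely $\db^2z$, with $x$ and $y$ replaced
by $x^+$ and $y^+$.  Moreover $\dS c(z)=\dS z$.  So $\delta=\db\circ c$
satisfies (1) and (3), and also (2), since $\delta^2=c$.  But
$\delta x\ne y$.
\end{proof}

\subsection{Unramified nilpotent orbits of $p$-adic groups}

\begin{cor}\label{cor:okada}
For each root datum there is a number $p_0$ with the following property.  Let
$K'$ be the maximal unramified extension of a $p$-adic field, with $p>p_0$.
Then $\dS$ and $\db$ reverse the closure order on nilpotent orbits of the split
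$K'$-group with that root datum.
\end{cor}
\begin{proof}
We may pass to the adjoint group, and then to a simple factor.  Represent each
class by some $(e,s)$ with $s\in T$ and with $e$ an integral combination of
Chevalley basis vectors of $\fm$.  Take $\gamma$ with values in $T$.  Then
$X_{e,s}\in\g(\mathbb Z[t,t^{-1}])$.  Let $\varpi$ be a uniformizer of $K'$.  For
large $p$, the elements $X_{e,s}(\varpi)$ are the lifts from parahoric quotients
that are used in \cite{Ok}.  They represent the nilpotent orbits over $K'$, and
Okada's map takes the value $\dS[e,s]$ on $X_{e,s}(\varpi)$.

Suppose that $[e,s]\not\le[e',s']$.  Consider the assertion that, for every
uniformizer $\varpi$, the element $X_{e,s}(\varpi)$ is not in the closure of the
orbit of $X_{e',s'}(\varpi)$.  This is a first-order sentence in the language
of valued fields, and it holds in $\C((t))$ by Theorem~\ref{thm:closed}.  By
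the Ax--Kochen--Ershov principle \cite{AK}, it holds in every henselian
discretely valued field whose residue field is algebraically closed of
sufficiently large characteristic.  Only finitely many sentences are involved.
\end{proof}

This is the conjecture stated in the introduction of \cite{Ok}, for $p>p_0$.
The argument gives no explicit value of $p_0$.  As Okada explains there, the
conjecture implies that the canonical unramified wavefront set of a depth-zero
representation is determined by its ordinary wavefront set.

\subsection{The two orders}

By Theorem~\ref{thm:closed}, Achar's order is the inclusion order on the closed
subsets of $\N(K)$ defined by the sets $D(x)$.  It has more relations than the
closure order on $G(K)$-orbits.  Indeed, the orbits with labels $(\orb,1)$ and
$(\orb,C)$ are all open in $\orb(K)$, although $(\orb,1)\le(\orb,C)$.  We have
not determined whether the closure relations and the relations over a fixed
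orbit together generate Achar's order.

\end{document}
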